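\documentclass[letterpaper, oneside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cl}[1]{\lceil #1\rceil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lie}{Lie}

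\title[Centres of centralizers in characteristic 2]{On centres of centralizers of unipotent elements for classical groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $u$ be a unipotent element of a symplectic or orthogonal group over an algebraically closed field of characteristic 2, and let $Z$ be the centre of its centralizer. We describe $Z$ explicitly, give a closed formula for its dimension, show that $Z/Z^\circ$ is generated by $u$, and list the classes for which $u\in Z^\circ$. Together with the results of Lawther--Testerman and Simion, this determines $\dim Z$ for all simple algebraic groups in all characteristics. We then solve the same problem for nilpotent elements of the symplectic Lie algebra in characteristic 2.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}
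Let $G$ be a simple algebraic group over an algebraically closed field and let $u\in G$ be unipotent. The double centralizer $Z=C_G(C_G(u))=Z(C_G(u))$ is an abelian overgroup canonically attached to $u$. The purpose of this paper is to determine this group when $G$ is of type $B$, $C$, or $D$ and the characteristic is 2.

There are two basic questions about $Z$: what its dimension is, and whether $u$ lies in its identity component $Z^\circ$. The second asks whether $u$ is contained in a connected subgroup with the same centralizer as $u$. In good characteristic one always has $u\in Z^\circ$ by results of Proud and Seitz (see \cite{sei04}), and $\dim Z$ was found by Lawther and Testerman \cite{lt11}; see also \cite{kur83} and \cite{yak09} for earlier work on classical types. In bad characteristic $u\in Z^\circ$ fails already for regular elements \cite{spr66}. For exceptional groups in bad characteristic both questions were answered by Simion \cite{sim13, sim15}. This leaves types $B$, $C$, and $D$ in characteristic 2. Here the classes are known, and so are the dimensions, reductive quotients, and component groups of the centralizers \cite{hes79, spa82, ls12}. To the best of our knowledge their centres have not been determined.

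In the first part we settle this remaining case; the result is Theorem \ref{thm:main}. A unipotent class is labelled by its Jordan type $\lambda$ and a function $\ve$ with values in $\{0,1\}$. We prove that
$$\dim Z=\fl{\lambda_1/2}+\ve(\lambda_2) \ \textup{ for } Sp_{2n}, \qquad \dim Z=\fl{\lambda_1/2}-\ve(\lambda_1)+\ve(\lambda_2)+\eta\ \textup{ for } SO_{2n},$$
where $\eta\in\{0,1\}$ is read off from $(\lambda,\ve)$ as in Definition \ref{def:marked}. Moreover $Z=Z^\circ\cup uZ^\circ$. In contrast to good characteristic, an element of order greater than 2 never lies in $Z^\circ$, except for one class of $SO_6$ and one family of classes of order 4 in the groups $SO_{4a+6}$. These statements are deduced from a description of all the endomorphisms of the natural module which commute with $C_G(u)$.

We work with hermitian modules, as in \cite{wal63, mil69, hes79}. The isometries that we use are versions of the usual Eichler transformations and quasi-reflections (see \cite{ho89}). The strategy of testing an endomorphism against elements which link a largest Jordan block to the other blocks is the one used by Yakimova \cite{yak09} in characteristic different from 2. She found one exceptional central element in the orthogonal case, and our operators $P$ and $J$ are counterparts of it.

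In the second part we consider nilpotent elements of $\Lie Sp_{2n}$. In characteristic 2 this is a separate problem, since nilpotent orbits do not correspond to unipotent classes. Theorem \ref{thm:nil} shows that the centre of the centralizer is connected of dimension $\fl{\lambda_1/2}+\chi(\lambda_2)$, where $\chi$ is Hesselink's index function. The proof rests on the fact that a certain quadratic form is the square of a linear form, which is also the basis of the relation between $\Lie Sp_{2n}$ and Kato's exotic nilpotent cone \cite{kat09}. We do not treat nilpotent elements of orthogonal Lie algebras.

The last part contains tables in small rank (Section \ref{sec:example}) and two questions (Section \ref{sec:question}).

\section{Definitions and notations}

\subsection{Groups}\label{sec:groups}
Let $\kk$ be an algebraically closed field of characteristic 2. Algebraic groups are identified with their groups of $\kk$-points. Let $V\neq0$ be a finite-dimensional $\kk$-vector space with a nondegenerate alternating form $\br{\ ,\ }$. When we speak of $O(V)$, we are also given a quadratic form $Q$ whose polar form is $\br{\ ,\ }$. The Dickson invariant
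$$D(g)=\dim \im(g+1) \bmod 2$$
is a homomorphism $O(V)\to\mathbb{Z}/2$ with kernel $SO(V)=O(V)^\circ$. If $L$ is a maximal totally singular subspace, then $D(g)=\dim L/(L\cap gL) \bmod 2$. (See \cite[Chapter 11]{tay92}.) For $x,y\in V$ we write $x\otimes y$ for the map $v\mapsto\br{v,y}x$.

\subsection{Modules}
Set $\cO=\kk[[t]]$ and $K=\kk((t))$, and let $\val$ be the $t$-adic valuation. For an $\cO$-module $M$ of finite length, $M[t^r]$ is the kernel of $t^r$. The order of $w\in M$ is the least $r\geq 0$ such that $t^rw=0$. If $\xi\in t^{-r}\cO/\cO$, $\gamma\in t^r\cO$, and $w\in M[t^r]$, then $\gamma\xi w$ is a well-defined element of $M$.

\subsection{Jordan types}
When $V$ is made into an $\cO$-module, $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ denotes the Jordan type of $t$, followed by zeroes. We write $N=\lambda_1$, and $m(r)$ is the number of parts equal to $r$. The image of $\cO$ in $\End(V)$ is denoted by $R\simeq\cO/t^N\cO$.

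\part{Unipotent elements of symplectic and orthogonal groups}
This part is devoted to the proof of Theorem \ref{thm:main}.

\section{Setup}
Fix a unipotent element $u$ of $Sp(V)$ (the symplectic case) or of $O(V)$ (the orthogonal case), and let $C$ be its centralizer in that group. In the orthogonal case set $C^+=C\cap SO(V)$. We let $t$ act on $V$ as $u+1$, and we also write $u$ for $1+t\in\cO$. Thus $R=\kk[u]$.

\subsection{Hermitian modules}
Let $a\mapsto\bar a$ be the continuous $\kk$-automorphism of $K$ with $\bar u=u^{-1}$, so that $\bar t=t/u$. Set
$$s=t\bar t=t+\bar t,\qquad \cO_0=\kk[[s]],\qquad K_0=\kk((s)),\qquad \Tr a=a+\bar a,\qquad \Nm a=a\bar a.$$
We have $\cO=\cO_0\oplus\cO_0t$, and $\Tr(b+b't)=b's$ for $b,b'\in K_0$. Hence
\begin{equation}\label{eq:trace}
\Tr(t^{-r}\cO)=s^{1-\cl{r/2}}\cO_0 \quad (r\in\mathbb{Z}), \qquad \bar a\equiv a \bmod t^2 \quad (a\in\cO).
\end{equation}
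Let $\ell(a)$ be the coefficient of $s^0$ in $\Tr a$. Then $\ell(\cO)=0$ and $\ell(t^{-1})=1$, so $(a,\xi)\mapsto\ell(a\xi)$ is a perfect pairing between $\cO/t^r\cO$ and $t^{-r}\cO/\cO$. We may therefore define $h:V\times V\to K/\cO$ by
$$\ell(a\,h(v,w))=\br{av,w}\quad\textup{for all } a\in\cO.$$
Set $\Lambda=\cO_0$ in the symplectic case and $\Lambda=s\cO_0$ in the orthogonal case. Define $q:V\to K_0/\Lambda$ by
$$q(v)=Q(v)+\sum_{i\geq1}\br{t^iv,t^{i-1}v}s^{-i},$$
where the term $Q(v)$ is omitted in the symplectic case.

\begin{lem}\label{lem:herm}
The form $h$ is nondegenerate and $\cO$-linear in the first variable, and $h(w,v)=\overline{h(v,w)}$. The image of $q(v)$ in $K/\cO$ is $h(v,v)$, and
$$q(v+w)=q(v)+q(w)+\Tr h(v,w),\qquad q(av)=\Nm(a)q(v)\quad(a\in\cO).$$
The group $C$ consists of the elements of $\End_\cO(V)$ which preserve $h$ and $q$.
\end{lem}
\begin{proof}
The first sentence follows from $\br{av,w}=\br{v,\bar aw}$ and $\ell(\bar a)=\ell(a)$. To compare $q(v)$ with $h(v,v)$, we pair both with $s^i$ and $s^it$ for $i\geq0$:
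$$\ell(s^iq(v))=0=\br{t^iv,t^iv}=\br{s^iv,v},\qquad \ell(s^it\,q(v))=\br{t^{i+1}v,t^iv}=\br{s^itv,v}.$$
In the symplectic case $K_0/\Lambda$ embeds into $K/\cO$, so the two formulas for $q$ follow.

In the orthogonal case $Q(tv)=Q(uv+v)=\br{tv,v}$, and so $q(v)=\sum_{i\geq0}Q(t^iv)s^{-i}$. The first formula follows from $\br{t^iv,t^iw}=\ell(s^ih(v,w))$. The second is clear when $a$ is a monomial in $t$. If it holds for $a$ and $b$, then it holds for $a+b$, because $\Tr h(av,bv)=\Tr(a\bar b)q(v)$.

Finally, $\br{v,w}=\ell(h(v,w))$, and in the orthogonal case $Q(v)$ is the constant term of $q(v)$. This gives the last sentence.
\end{proof}

By this lemma it suffices to check the invariance of $h$ and $q$ on a set of generators of $V$. A submodule has the same orthogonal complement for $h$ and for $\br{\ ,\ }$. If $V'$ is an orthogonal direct summand of the module $V$, we write $C(V')$ for the corresponding centralizer and regard it as a subgroup of $C$.

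\subsection{Norm equations}
For $1\leq m\leq\fl{N/2}+1$ we set
$$T(N,m)=\{a\in\cO/t^N\cO\mid \Nm a\equiv1 \bmod s^m\}.$$

\begin{lem}\label{lem:norm}\leavevmode
\begin{enumerate}
\item The map $\Nm:\cO^\times\to\cO_0^\times$ is surjective. We have $\Nm a\equiv 1\bmod s$ if and only if $a\equiv1\bmod t$. We have $\Nm a\equiv1\bmod s^2$ if and only if $a\equiv 1$ or $a\equiv u\bmod t^2$.
\item For $m\leq\fl{N/2}+1$, the class of $\Nm a$ modulo $s^m$ depends only on $a$ modulo $t^N$. Thus $T(N,m)$ is a well-defined algebraic group. The group $T(N,1)$ is connected of dimension $N-1$.
\item Let $2\leq m\leq\fl{N/2}+1$, let $Y$ be an affine space, and let $\nu:Y\to 1+s^2\cO_0/s^m\cO_0$ be a morphism. Then
$$\{(a,y)\in\cO/t^N\cO\times Y\mid \Nm a\equiv\nu(y)\bmod s^m\}$$
is the disjoint union of two affine spaces of dimension $N-m+\dim Y$, defined by $a\equiv1$ and by $a\equiv u\bmod t^2$. In particular this applies to $T(N,m)$.
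\end{enumerate}
\end{lem}
\begin{proof}
For $b,b'\in\cO_0$ we have $\Nm(b+b't)=b^2+s(bb'+b'^2)$. Write $a=\sum_i(b_i+b_i't)s^i$ and $\Nm a=\sum_i n_is^i$ with coefficients in $\kk$. Then
\begin{equation}\label{eq:norm}
n_0=b_0^2,\qquad n_1=b_0'^2+b_0b_0',\qquad n_{i+1}\in b_0b_i'+\kk[b_0,\ldots,b_i,b_0',\ldots,b_{i-1}']\quad(i\geq1).
\end{equation}
The $b_i$ with $2i<N$ and the $b_i'$ with $2i+1<N$ are coordinates on $\cO/t^N\cO$. All the statements follow by solving successively for $b_0,b_0',b_1',\ldots$.
\end{proof}

\section{Unipotent classes}
\subsection{The invariant $\ve$}
For $r\geq1$ set $\ve(r)=1$ if $\br{t^{r-1}v,v}\neq0$ for some $v\in V[t^r]$, and $\ve(r)=0$ otherwise. Also set $\ve(0)=0$.

For $v\in V[t^r]$, the scalar $\br{t^{r-1}v,v}$ is the coefficient of $t^{-r}$ in $h(v,v)$. Since $h(v,v)$ is represented by an element of $K_0$, this scalar vanishes when $r$ is odd. When $r$ is even it is the coefficient of $s^{-r/2}$ in $q(v)$. By \eqref{eq:trace} it follows that
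\begin{equation}\label{eq:even}
\textup{if } v\in V[t^r] \textup{ and } \br{t^{r-1}v,v}=0, \textup{ then } q(v)=\Tr\mu \textup{ for some } \mu\in t^{-r}\cO.
\end{equation}

\subsection{A standard model}
Consider the following two kinds of modules.
\begin{itemize}
\item For even $r$, $V(r)$ is free over $\cO/t^r\cO$ with basis $e$, and $q(e)=s^{-r/2}$.
\item For any $r$, $W(r)$ is free over $\cO/t^r\cO$ with basis $e,f$, and $q(e)=q(f)=0$, $h(e,f)=t^{-r}$.
\end{itemize}
The next statement is a form of Hesselink's classification \cite{hes79}. It shows that $(\lambda,\ve)$ determines the class of $u$ in $Sp(V)$ or $O(V)$. We include a proof since we need these particular bases.

\begin{prop}\label{prop:model}
The module $V$ is an orthogonal direct sum of modules $V(r)$ with $\ve(r)=1$ and modules $W(r)$ with $\ve(r)=0$.
\end{prop}
\begin{proof}
The form $B(v,w)=\br{t^{N-1}v,w}$ on $V/V[t^{N-1}]$ is symmetric and nondegenerate.

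If $\ve(N)=1$, then $B$ is not alternating, so it has an orthonormal basis. Let $e$ lift one of the basis vectors. By Lemma \ref{lem:norm}(1) we can rescale $e$ by a unit so that $q(e)=s^{-N/2}$. Then $V=V(N)\perp V'$, and $B$ has an orthonormal basis on $V'/V'[t^{N-1}]$.

If $\ve(N)=0$, choose $e,f$ with $h(e,f)=t^{-N}$. As $B$ is alternating, they are a basis of a nondegenerate free $\cO/t^N\cO$-submodule. Put $j=1-\cl{N/2}$ and choose $\omega\in\cO$ with $\Tr(\bar\omega t^{-N})=s^j$. For $b\in\cO_0$ we have
$$q(e+b\omega f)=q(e)+bs^j+b^2\Nm(\omega)q(f).$$
By \eqref{eq:even}, $q(e)$ and $q(f)$ have representatives in $s^j\cO_0$. Hence the right side vanishes for some $b$, by Hensel's lemma. After replacing $e$ by a unit multiple of $e+b\omega f$, we have $q(e)=0$ and $h(e,f)=t^{-N}$. Now $q(f+ae)=q(f)+\Tr(at^{-N})$ vanishes for some $a\in\cO$. Thus $V=W(N)\perp V'$.

For $r<N$, the function $\br{t^{r-1}v,v}$ is additive on $V[t^r]$, and it vanishes on the kernel of $t^r$ in the summand just found. So $V$ and $V'$ have the same $\ve(r)$, and we conclude by induction.
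\end{proof}

We fix such a decomposition and call it the standard model.

\subsection{Marked parts}
In this subsection we are in the orthogonal case.

\begin{defn}\label{def:marked}
A part $\lambda_i>0$ is marked if $\lambda_i$ is odd or $\ve(\lambda_i)=1$. We set $\eta=1$ if $\lambda_i$ is marked exactly for $i=1,2$, and $\eta=0$ otherwise.
\end{defn}

\begin{lem}\label{lem:marked}\leavevmode
\begin{enumerate}
\item Suppose that $V$ is an orthogonal sum of modules $W(r_i)$ with bases $e_i,f_i$. Then each component of $C$ contains an element $g$ which permutes the submodules $\cO e_i$, $\cO f_i$. For such $g$, the invariant $D(g)$ is the sum modulo 2 of those $r_i$ for which $g(\cO e_i)$ is one of the $\cO f_j$.
\item We have $C\neq C^+$ if and only if there is a marked part.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $S\subset C$ be the torus acting by $e_i\mapsto c_ie_i$, $f_i\mapsto c_i^{-1}f_i$ with $c_i\in\kk^\times$. Its weight spaces are the $\cO e_i$ and $\cO f_i$, so its centralizer in $C$ is $\prod_i(\cO/t^{r_i}\cO)^\times$. Hence $S$ is a maximal torus of $C$, and $C=C^\circ N_C(S)$ by the conjugacy of maximal tori. The formula for $D(g)$ follows from \ref{sec:groups} with $L=\bigoplus_i\cO e_i$.

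(2) If there is no marked part, then (1) gives $C=C^+$. Conversely, multiplication by $u$ on $V(r)$ has Dickson invariant $r-1\equiv 1$. The map
\begin{equation}\label{eq:swap}
\sigma: e\mapsto f,\quad f\mapsto u^re
\end{equation}
lies in $C(W(r))$ and has Dickson invariant $r$ modulo 2.
\end{proof}

Note that \eqref{eq:swap} defines an element of $C(W(r))$ in the symplectic case as well.

\subsection{The operators $P$ and $J$}\label{sec:PJ}
Let $x_r$ be the sum of the vectors $t^{r-1}e$ over all the summands $V(r)$ of the standard model. Thus $x_r\neq0$ if and only if $\ve(r)=1$. By checking on each summand we get
\begin{equation}\label{eq:x}
tx_r=0,\qquad \br{v,x_r}^2=\br{t^{r-1}v,v}\quad\textup{for } v\in V[t^r].
\end{equation}
These properties determine $x_r$ modulo $V[t^r]^\perp\cap V[t]=t^rV\cap V[t]$. Therefore $C$ fixes $x_N$. If $\lambda_1>\lambda_2$, then $\ve(N)=1$ and $C$ fixes $x_{\lambda_2}$ modulo $\kk x_N$. It follows that
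$$P=\begin{cases} x_N\otimes x_N & \textup{if } \lambda_1=\lambda_2,\\ x_N\otimes x_{\lambda_2}+x_{\lambda_2}\otimes x_N & \textup{if } \lambda_1>\lambda_2\end{cases}$$
commutes with $C$. It is self-adjoint, and $tP=P^2=0$ because each $x_r$ lies in $tV\cap V[t]$.

If $\ve(\lambda_2)=0$ then $P=0$. If $\ve(\lambda_2)=1$ then $P\notin R$. Indeed, in the first case $P$ has rank 1, whereas nonzero elements of $R$ have rank at least 2. In the second case $P$ does not preserve $V(N)$.

Now suppose that we are in the orthogonal case and $\eta=1$. Since odd parts occur in pairs, the standard model has one of the following two shapes. In each case we define $J\in\End_\cO(V)$.
\begin{enumerate}
\item[(a)] $N$ is odd and $V=W(N)\perp V'$, where $V'$ is a sum of modules $W(r')$ with $r'$ even and $r'<N$. If $e,f$ is the basis of $W(N)$, we set
$$Je=t^{N-1}e,\qquad Jf=0,\qquad JV'=0.$$
\item[(b)] $N$ and $r=\lambda_2$ are even and $V=V(N)\perp V(r)\perp V''$, where $V''$ is a sum of modules $W(r')$ with $r'$ even and $r'\leq r-2$. If $e,e'$ are the generators of $V(N),V(r)$, we set
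$$Je=s^{r/2-1}e',\qquad Je'=s^{N/2-1}e,\qquad JV''=0.$$
\end{enumerate}

\section{Some elements of the centralizer}\label{sec:elements}
We split off a largest Jordan block, or a pair of them, and construct elements of $C$ which link it to the rest of $V$. There are two cases.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
& condition & decomposition\\
\hline
Case I & $\ve(N)=0$ or $m(N)\geq3$ & $V=W(N)\perp V'$\\
\hline
Case II & $\ve(N)=1$ and $m(N)\leq2$ & $V=V(N)\perp V'$\\
\hline
\end{tabular}
\end{center}
The decomposition comes from the standard model, unless $\ve(N)=1$ and $m(N)\geq3$. In that situation let $e_1,e_2,e_3$ generate three summands $V(N)$. Then $e_1+e_2$ and $e_2+e_3$ span a copy of $W(N)$.

\subsection{Case I}\label{sec:elI}
Let $e,f$ be the basis of $W(N)$. The group $C^\circ$ contains the torus which acts by $e\mapsto ce$, $f\mapsto c^{-1}f$ and trivially on $V'$.

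By \eqref{eq:x} we have $x_N^\perp=W(N)\oplus U$, where $U=V'\cap x_N^\perp$. For $w\in U$, \eqref{eq:even} provides $\mu\in t^{-N}\cO$ with $\Tr\mu=q(w)$. For any such pair define
$$E_{w,\mu}:\quad e\mapsto e,\qquad f\mapsto f+w+t^N\mu e,\qquad v\mapsto v+t^Nh(v,w)e\quad(v\in V').$$
For $E=E_{w,\mu}$ we have $q(Ef)=q(w)+\Tr\mu=0$ and $h(Ev,Ef)=h(v,w)+h(v,w)=0$. The remaining conditions for $E\in C$ are clear. The family $E_{cw,c^2\mu}$ with $c\in\kk$ shows that $E\in C^\circ$.

\subsection{Case II}\label{sec:elII}
Let $e$ be the generator of $V(N)$ and set $U=V'[t^{N-1}]$. We call $(w,\alpha)\in U\times\cO$ admissible if
$$(\Nm\alpha+1)s^{-N/2}=q(w)\ \textup{ in } K_0/\Lambda,\qquad \val(\alpha+1)=1.$$
Every $w\in U$ belongs to an admissible pair. Indeed, $q(w)$ has a representative in $s^{1-N/2}\cO_0$ by \eqref{eq:even}. Lemma \ref{lem:norm}(1) then gives a solution $\alpha\in1+t\cO$ of the first equation, and we replace $\alpha$ by $u\alpha$ if $\alpha\equiv1\bmod t^2$.

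For an admissible pair set
$$y=(\alpha+1)e+w,\qquad \mu=(\bar\alpha+1)s^{-N/2}.$$
Then $y$ has order $N-1$, $\val\mu=1-N$, $h(e,y)=\mu$, and $q(y)=\Tr(\alpha)s^{-N/2}=\Tr\mu$. Define $\rho:V\to\cO/t^{N-1}\cO$ and $g=g_{w,\alpha}$ by
$$\rho(v)=\mu^{-1}h(v,y),\qquad gv=v+\rho(v)y.$$
We have
\begin{align*}
h(gv,gv')&=h(v,v')+\rho(v)\overline{\rho(v')}\,(\bar\mu+\mu+\Tr\mu)=h(v,v'),\\
q(gv)&=q(v)+\Nm(\rho(v))\,(\Tr\mu+\Tr\mu)=q(v),
\end{align*}
so $g\in C$. Also $\rho(e)=1$ and $ge=\alpha e+w$. Since $\im(g+1)=\cO y$ has dimension $N-1$, we have $D(g)=1$ in the orthogonal case. The element $g_0=g_{0,u}$ acts as $u$ on $V(N)$ and trivially on $V'$.

If $m(N)=2$, write $V'=\cO e'\perp V''$, where $e'$ generates the second summand $V(N)$. Then $U=t\cO e'\oplus V''$. The vector $f=e+e'$ satisfies $q(f)=0$. Put $Fv=s^{N/2}h(v,f)f$, so that
$$Fe=Fe'=f,\qquad FV''=0.$$
By checking on $e$ and $e'$ we see that $1+cF\in C$ for all $c\in\kk$. Hence $1+cF\in C^\circ$.

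\begin{lem}\label{lem:gen}
In Case II the group $C$ is generated by $C(V')$, the elements $g_{w,\alpha}$, and, if $m(N)=2$, the elements $1+cF$.
\end{lem}
\begin{proof}
Let $g\in C$ and write $ge=\alpha e+w$ with $w\in V'$. If $m(N)=1$ then $w\in U$. If $m(N)=2$, let $\alpha'$ be the coefficient of $e'$ in $w$. Since $\br{ge,x_N}=\br{e,x_N}=1$, we have $\alpha+\alpha'\equiv1\bmod t$. Hence, after replacing $g$ by $(1+cF)g$ with $c\equiv\alpha'\bmod t$, we again have $w\in U$.

Now $q(ge)=q(e)$ is the first condition of admissibility, and it forces $\alpha\equiv1\bmod t$. After replacing $g$ by $g_0g$ if necessary, $(w,\alpha)$ is admissible. Then $g_{w,\alpha}^{-1}g$ fixes $e$, so it lies in $C(V')$.
\end{proof}

\subsection{Fixed vectors}
\begin{lem}\label{lem:fixed}
In both cases the space of vectors fixed by $C$ is $\kk x_N$.
\end{lem}
\begin{proof}
We know that $x_N$ is fixed. A fixed vector is orthogonal to the submodule $\sum_{g\in C}\im(g+1)$. In Case I this submodule contains $e$, $f$, and $U$, hence all of $x_N^\perp$. In Case II it contains $te$ and $U$, and also $e+e'$ if $m(N)=2$. So its codimension is at most 1, and here $x_N\neq0$.
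\end{proof}

\section{The commutant of the centralizer}
Let $\cA$ be the algebra of elements of $\End_\cO(V)$ which commute with $C$. In the orthogonal case define $\cA^+$ in the same way from $C^+$. This section proves the following statement.

\begin{prop}\label{prop:comm}
We have $\cA=R+\kk P$. In the orthogonal case, $\cA^+=\cA$ if $\eta=0$, and $\cA^+=\cA\oplus\kk J$ if $\eta=1$.
\end{prop}

The inclusion $R+\kk P\subset\cA$ was shown in \ref{sec:PJ}. We keep the notation of Section \ref{sec:elements}.

\subsection{Case I}
Let $z\in\End_\cO(V)$ commute with $C^\circ$. It preserves the weight spaces $\cO e$, $\cO f$, $V'$ of the torus in \ref{sec:elI}. After subtracting an element of $R$, we may assume that $zf=0$ and $ze=ae$ with $a\in\cO$. Evaluating $zE_{w,\mu}=E_{w,\mu}z$ at $f$ and at $v\in V'$ gives
\begin{equation}\label{eq:I}
zw=0,\qquad t^N\mu ae=0,\qquad h(zv,w)=a\,h(v,w).
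\end{equation}

Suppose that $N$ is even. Taking $w=0$ and $\mu=s^{-N/2}$, we get $a\in t^N\cO$. By \eqref{eq:I}, $z$ then vanishes on $x_N^\perp$ and its image is orthogonal to $x_N^\perp$. Hence $z$ is a multiple of $x_N\otimes x_N=P$. This proves the proposition here, since $\eta=0$.

Suppose that $N$ is odd. Then $U=V'$ and $P=0$. Taking $w=0$ and $\mu=s^{(1-N)/2}$, we get $tae=0$. Hence $z\in\kk J$, where $J$ is defined by the formulas of \ref{sec:PJ}(a), whatever $V'$ is. This operator does not commute with the element $\sigma\in C(W(N))$ of \eqref{eq:swap}. So $\cA=R$, and it remains to decide in the orthogonal case whether $J\in\cA^+$.

If $\eta=0$, then $V'$ has a marked part. By Lemma \ref{lem:marked}(2), $C(V')$ contains an element outside $C^+$, and this element commutes with $J$. As $J\notin\cA$, we get $J\notin\cA^+$.

If $\eta=1$, set $x=t^{N-1}e$ and $x'=t^{N-1}f$, so that $J=x\otimes x'$. The values of $q$ on $V'$ lie in $\Tr(t^{1-N}\cO)$. Hence for all $v\in V$ the coefficient of $s^{(1-N)/2}$ in $q(v)$ is $\br{v,x}\br{v,x'}$. This product of two linear forms is invariant under $C$. By unique factorization, $C$ permutes the two operators $x\otimes x'$ and $x'\otimes x$, so $C^\circ$ commutes with $J$. By Lemma \ref{lem:marked}(1), each component of $C^+$ contains an element which preserves $\cO e$. Such an element commutes with $J$, and thus $J\in\cA^+$.

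\subsection{Case II: the algebra $\cA$}\label{sec:commII}
Let $x=t^{N-1}e$, and let $x'$ be the vector $x_{\lambda_2}$ of the module $V'$. Set
$$P'=x\otimes x'+x'\otimes x.$$
Then $P'=P$ if $m(N)=1$, and $P'=P+t^{N-1}$ if $m(N)=2$. To prove $\cA=R+\kk P$, it is therefore enough to show that
\begin{equation}\label{eq:claim}
\textup{if } z\in\cA \textup{ and } ze\in V', \textup{ then } z\in\kk P'.
\end{equation}
Set $p=ze$. Evaluating $zg_{w,\alpha}=g_{w,\alpha}z$ at $e$ gives
\begin{equation}\label{eq:eigen}
zy=\rho(p)y.
\end{equation}
For $g_0$ we have $y=te$ and $\rho(p)=0$, so $tp=0$.

Now let $(w,\alpha)$ be any admissible pair, and write $\alpha\equiv1+\alpha_1t\bmod t^2$ with $\alpha_1\in\kk^\times$. Since $tp=0$, we have $zy=zw$ and $h(p,y)=\br{p,w}t^{-1}$. Thus $\rho(p)=\alpha_1^{-1}\br{p,w}t^{N-2}$, and \eqref{eq:eigen} becomes
\begin{equation}\label{eq:zw}
zw=\br{p,w}x+\alpha_1^{-1}\br{p,w}t^{N-2}w.
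\end{equation}

We claim that the last term is zero. Suppose not, and take $c\in\kk\setminus\{0,1\}$. There is an admissible pair $(cw,\beta)$ with $\Nm\beta+1=c^2(\Nm\alpha+1)$. By \eqref{eq:norm}, the coefficient $\beta_1$ of $t$ in $\beta$ satisfies $\beta_1^2+\beta_1=c^2(\alpha_1^2+\alpha_1)$. On the other hand, \eqref{eq:zw} and $z(cw)=c\,zw$ give $\beta_1=c\alpha_1$. Hence $(c+c^2)\alpha_1=0$, a contradiction. We conclude that
\begin{equation}\label{eq:zw2}
zw=\br{p,w}x\quad\textup{and}\quad\br{p,w}t^{N-2}w=0\qquad\textup{for all } w\in U.
\end{equation}

If $m(N)=1$, then $U=V'$, so $z=x\otimes p+p\otimes x$. As $z$ commutes with $C(V')$, the vector $p$ is fixed by $C(V')$. Lemma \ref{lem:fixed} gives $p\in\kk x'$, so $z\in\kk P'$.

If $m(N)=2$, then $t^{N-2}$ is not zero on $U$, because $te'\in U$. A vector space is not a union of two proper subspaces, so \eqref{eq:zw2} shows that $p$ is orthogonal to $U$. Hence $zU=0$ and $p=cx'$ for some $c\in\kk$, where $x'=t^{N-1}e'$. Finally $z(e+e')=zFe=Fp=c(x+x')$, so $ze'=cx$ and $z=cP'$. This proves \eqref{eq:claim}.

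\subsection{Case II: the algebra $\cA^+$}
We are now in the orthogonal case. For $z\in\cA^+$ and $g\in C\setminus C^+$, set
$$\partial z=z+gzg^{-1}.$$
As $C^+$ has index 2 in $C$, this element is independent of $g$ and lies in $\cA$. The kernel of $\partial$ is $\cA$. Taking $g=g_0$, we see that $(\partial z)e\in V'$. So $\partial z\in\kk P'$ by \eqref{eq:claim}. Hence $\dim\cA^+/\cA\leq1$, and $\cA^+=\cA$ if $\ve(\lambda_2)=0$.

Suppose that $\ve(\lambda_2)=1$. Put $r=\lambda_2$ and write the standard model as $V(N)\perp V(r)\perp V''$. If $\eta=0$, then $V''$ has a marked part, and we may take $g\in C(V'')$. The component of $\partial z$ in $\Hom(V(N),V(r))$ is then zero, whereas that of $P'$ is not. So $\partial z=0$ and $\cA^+=\cA$.

If $\eta=1$, we are in the situation of \ref{sec:PJ}(b). Here $t^2J=0$ and $tJ=P'\neq0$. The following lemma shows that $J\in\cA^+\setminus\cA$, which completes the proof of Proposition \ref{prop:comm}.

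\begin{lem}\label{lem:J}
In the situation of \textup{\ref{sec:PJ}(b)} we have $g^{-1}Jg=u^{D(g)}J$ for all $g\in C$.
\end{lem}
\begin{proof}
The group $C$ acts on $M=V/(t^2V+V[t^{r-2}])$, which is free over $\cO/t^2\cO$ with basis $e,e'$. Let $\delta(g)\in(\cO/t^2\cO)^\times$ be the determinant of this action. If $v,w\in V$ have images $ae+a'e'$ and $be+b'e'$ in $M$, then by \eqref{eq:trace}
$$h(Jv,w)=s^{-1}(ab'+a'b).$$
Hence $g^{-1}Jg=\delta(g)J$. We must show that the homomorphisms $\delta$ and $u^D$ agree. Applying Lemma \ref{lem:gen} to $V$ and then to $V'=V(r)\perp V''$, we are left with four kinds of generators. Below we use that the values of $q$ on $V''$ lie in $\Tr(t^{2-r}\cO)=s^{2-r/2}\cO_0$.

\emph{Elements of $C(V'')$.} Here $\delta=1$, and $D=0$ by Lemma \ref{lem:marked}(2).

\emph{The elements $1+cF$, if $r=N$.} Here $\delta=(1+c)^2+c^2=1$, and $D=0$ since these elements lie in $C^\circ$.

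\emph{The elements $g_{w,\alpha}$ of $C(V')$.} They fix $e$ and send $e'$ to $\alpha e'+w$ with $w\in V''$, so $\delta=\alpha$. Admissibility gives $\Nm\alpha\equiv1\bmod s^2$ and $\alpha\not\equiv1\bmod t^2$. By Lemma \ref{lem:norm}(1), $\delta=u$. Also $D=1$.

\emph{The elements $g_{w,\alpha}$ of $C$.} Write $w=\gamma e'+w''$ with $w''\in V''$. Then $\rho(e')=s^{(N-r)/2}\bar\gamma/(\bar\alpha+1)$, and
$$\delta=\det\begin{pmatrix}\alpha&\rho(e')(\alpha+1)\\ \gamma&1+\rho(e')\gamma\end{pmatrix}=\alpha+\frac{s^{(N-r)/2}\Nm\gamma}{\bar\alpha+1}.$$
Admissibility gives $s^{(N-r)/2}\Nm\gamma\equiv\Nm\alpha+1\bmod s^2$. Therefore
$$\delta\equiv\alpha+\frac{\alpha\bar\alpha+1}{\bar\alpha+1}=\frac{\alpha+1}{\bar\alpha+1}\equiv\frac{t}{\bar t}=u\mod t^2,$$
because $\alpha+1$ is $t$ times a unit. Again $D=1$.
\end{proof}

\section{Calculation}\label{sec:calc}
Let $G$ be one of $Sp(V)$, $O(V)$, $SO(V)$. Suppose that $u\in G$ and $u\neq1$, so $N\geq2$. The group $Z=Z(C_G(u))$ equals $G\cap\cA$ in the first two cases and $G\cap\cA^+$ in the third. We compute it from Proposition \ref{prop:comm}. Elements of $\cA$ are written uniquely as $a+cP$ with $a\in R$ and $c\in\kk$, where we take $c=0$ if $\ve(\lambda_2)=0$.

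\subsection{$G=Sp(V)$}\label{sec:Sp}
The adjoint of $z=a+cP$ is $\bar a+cP$, and $(\bar a+cP)z=\Nm a$ since $tP=P^2=0$. So $z\in Sp(V)$ if and only if $a\in T(N,\cl{N/2})$. In that case $z=a(1+cP)$. Hence
$$Z\simeq T(N,\cl{N/2})\times\mathbb{G}_a^{\ve(\lambda_2)}.$$
By Lemma \ref{lem:norm} this group has dimension $\fl{N/2}+\ve(\lambda_2)$. It is connected if $N=2$. Otherwise it has two components, which contain $1$ and $u$ respectively.

\subsection{$G=O(V)$}\label{sec:O}
We decide which of the elements found in \ref{sec:Sp} preserve $Q$. If $\ve(N)=0$, then $\lambda_1=\lambda_2$ and $P=0$. By \eqref{eq:even} all the values of $q$ are killed by $s^{\cl{N/2}}$. So $Z=T(N,\cl{N/2})$, as in \ref{sec:Sp}.

Suppose that $\ve(N)=1$. For $a\in T(N,N/2)$ let $\nu(a)$ be the coefficient of $s^{N/2}$ in $\Nm a$. Taking constant terms in $q(av)=\Nm(a)q(v)$ gives $Q(av)=Q(v)+\nu(a)\br{v,x_N}^2$. Also $Q(x_r)=0$ for $r\geq4$, and $Q(x_2)$ equals $m(2)$ modulo 2 when $\ve(2)=1$. For $z=a+cP$ it follows that
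$$Q(zv)=Q(v)+(\nu(a)+\pi(c))\br{v,x_N}^2,\qquad \pi(c)=\begin{cases}c+Q(x_N)c^2&\textup{if }\lambda_1=\lambda_2,\\ Q(x_{\lambda_2})c^2&\textup{if }\lambda_1>\lambda_2.\end{cases}$$
(In the second case we use that $N\geq4$ if $P\neq0$.) Therefore
$$Z=\{a+cP\mid \Nm a\equiv1+\pi(c)s^{N/2}\bmod s^{N/2+1}\}.$$
If $N\geq4$, Lemma \ref{lem:norm}(3) shows that $Z$ has dimension $N/2-1+\ve(\lambda_2)$. It has two components, which contain $1$ and $u$ respectively.

If $N=2$, then $a=1+bt$ with $b\in\kk$, and the equation is $b^2+b=\pi(c)$. For $m(2)=1$ we get $Z=\{1,u\}$. For odd $m(2)\geq3$ we get the two lines $c=b$ and $c=b+1$, which contain $1$ and $u$ respectively. For even $m(2)$ we get the connected curve $c=b^2+b$. So the dimension is again $N/2-1+\ve(\lambda_2)$. Since $D(u)\equiv m(2)$, the group $Z$ is connected exactly when $u\in SO(V)$.

\subsection{$G=SO(V)$ and $\eta=0$}
Here $\cA^+=\cA$. The group found in \ref{sec:O} is generated by $u$ and its identity component. So it lies in $SO(V)$ and is equal to $Z$.

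\subsection{$G=SO(V)$, $\eta=1$, and $N$ is odd}
Let $z=a+cJ$ with $a\in R$ and $c\in\kk$. It is an isometry on $W(N)$ if and only if $(a+ct^{N-1})\bar a\equiv1\bmod t^N$. This says that $a\in T(N,(N-1)/2)$ and that $c$ is the coefficient of $s^{(N-1)/2}$ in $\Nm a$. Such a $z$ is also an isometry on each summand $W(r')$ of $V'$, since $r'\leq N-1$. It preserves a maximal totally singular subspace, so it lies in $SO(V)$. Thus
$$Z\simeq T(N,(N-1)/2).$$
This group has dimension $(N+1)/2$. It is connected if $N=3$. Otherwise it has two components, which contain $1$ and $u$ respectively.

\subsection{$G=SO(V)$, $\eta=1$, and $N$ is even}
Since $tJ=P'$, each element of $\cA^+$ is uniquely of the form $z=a+cJ$ with $a\in\cO/t^N\cO$ and $c\in\cO/t^2\cO$. Put $r=\lambda_2$ and $d=(N+r)/2-2$. We have
$$q(ze)=s^{-N/2}(\Nm a+s^d\Nm c),\qquad q(ze')=s^{-r/2}(\Nm a+s^d\Nm c),$$
and $h(ze,ze')=s^{-1}\Tr(a\bar c)=0$. So $z$ is an isometry on $V(N)\perp V(r)$ if and only if
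\begin{equation}\label{eq:SO}
\Nm a\equiv1+s^d\Nm c\mod s^{N/2+1}.
\end{equation}
This implies $\Nm a\equiv1\bmod t^{r-2}$, so $z$ is then an isometry on $V''$ as well. As $z$ commutes with $J$, Lemma \ref{lem:J} gives $D(z)=0$. Hence $Z$ is the set of solutions of \eqref{eq:SO}.

If $d\geq2$, Lemma \ref{lem:norm}(3) shows that $Z$ has dimension $N/2+1$. It has two components, which contain $1$ and $u$ respectively. In the two remaining cases write $a\equiv a_0+a_1t$ and $c\equiv c_0+c_1t$ modulo $t^2$, and use \eqref{eq:norm}.
\begin{itemize}
\item If $d=1$, then $\lambda=(4,2)$. The equations are $a_0=1$, $a_1^2+a_1=c_0^2$, and one which expresses a further coordinate of $a$ in terms of the others. So $Z$ is irreducible of dimension 3.
\item If $d=0$, then $\lambda=(2,2)$. The equations are $c_0=a_0+1$ and $c_1=b^2+a_0b$, where $b=a_1+c_1$. So $Z$ is an affine plane.
\end{itemize}
In both cases $Z$ is connected of dimension $N/2+1$.

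\section{Main theorem}
We collect the results of Section \ref{sec:calc}. The number $\eta$ is given by Definition \ref{def:marked}, and the operators $P$ and $J$ by \ref{sec:PJ}.

\begin{thm}[Main theorem for unipotent elements]\label{thm:main}
Let $G$ be $Sp(V)$, $O(V)$, or $SO(V)$ over an algebraically closed field of characteristic 2. Let $u\neq1$ be a unipotent element of $G$ with invariants $(\lambda,\ve)$, and let $Z=Z(C_G(u))$.
\begin{enumerate}
\item If $G=SO(V)$ and $\eta=1$, then $Z=G\cap(\kk[u]+\kk P+\kk J)$. Otherwise $Z=G\cap(\kk[u]+\kk P)$.
\item We have
$$\dim Z=\begin{cases}\fl{\lambda_1/2}+\ve(\lambda_2)&\textup{if }G=Sp(V),\\ \fl{\lambda_1/2}-\ve(\lambda_1)+\ve(\lambda_2)&\textup{if }G=O(V),\\ \fl{\lambda_1/2}-\ve(\lambda_1)+\ve(\lambda_2)+\eta&\textup{if }G=SO(V).\end{cases}$$
\item We have $Z=Z^\circ\cup uZ^\circ$.
\item We have $u\in Z^\circ$ if and only if one of the following holds:
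\begin{itemize}
\item $u^2=1$ and $u\in G^\circ$;
\item $G=SO_6$ and $\lambda=(4,2)$;
\item $G=SO_{4a+6}$ for some $a\geq0$, $\lambda=(3^2,2^{2a})$, and $\ve(2)=0$.
\end{itemize}
\end{enumerate}
\end{thm}

In characteristic 2 every central isogeny between simple groups of type $B$, $C$, or $D$ is bijective, and so is the special isogeny $SO_{2n+1}\to Sp_{2n}$. A bijective isogeny is an isomorphism of abstract groups and a homeomorphism. Thus parts (2)--(4) cover all the simple groups of these types.

\begin{cor}
Let $G$ be $Sp_{2n}$ or $SO_{2n}$ in characteristic 2, and let $u\neq 1$ be unipotent.
\begin{enumerate}
\item There is a closed connected subgroup $H\ni u$ with $C_G(H)=C_G(u)$ if and only if $u$ is listed in Theorem \textup{\ref{thm:main}(4)}.
\item We have $\dim Z\leq n$. Equality holds if and only if $\lambda=(2n)$, or $\lambda=(2n-2,2)$ and $\ve(2)=1$.
\end{enumerate}
\end{cor}
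\begin{proof}
(1) Such a subgroup $H$ lies in $C_G(C_G(u))^\circ=Z^\circ$. Conversely, if $u\in Z^\circ$ we can take $H=Z^\circ$.

(2) If $\ve(\lambda_2)=1$, then $\dim Z\leq\lambda_1/2+1$ and $\lambda_1\leq2n-2$. Both are equalities for $\lambda=(2n-2,2)$. Suppose that $\ve(\lambda_2)=0$. If $\lambda_1$ is even, then $\dim Z\leq\lambda_1/2\leq n$. Both are equalities for $\lambda=(2n)$, which occurs only in $Sp_{2n}$. If $\lambda_1$ is odd, then $3\leq\lambda_1\leq n$, so $\dim Z\leq(\lambda_1+1)/2<n$.
\end{proof}

\begin{rmk}
The failure of $u\in Z^\circ$ is not accounted for by the known failure of $u\in C_G(u)^\circ$. For example, if $V$ is a sum of modules $W(r_i)$, then $u$ lies in the connected subgroup $\prod_i(\cO/t^{r_i}\cO)^\times$ of $C_G(u)$. Yet $u\notin Z^\circ$ as soon as some $r_i\geq4$.
\end{rmk}

\part{Nilpotent elements of the symplectic Lie algebra}
Here we prove Theorem \ref{thm:nil}. The plan is the same as before. The involution on $\cO$ is now trivial, and the commutant can be found without distinguishing cases.

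\section{Setup}
Let $X$ be a nilpotent element of $\Lie Sp(V)=\{X\in\End(V)\mid\br{Xv,w}=\br{v,Xw} \textup{ for all } v,w\}$, and let $C$ be its centralizer in $Sp(V)$. We let $t$ act on $V$ as $X$, so $R=\kk[X]$. The form
$$h(v,w)=\sum_{i\geq0}\br{X^iv,w}t^{-i-1}\in K/\cO$$
is $\cO$-bilinear, symmetric, and nondegenerate, and $C$ is its isometry group.

Since $\br{X^{2i}v,v}=0$, we have $h(v,v)=\varphi(v)^2$, where
$$\varphi(v)=\sum_{i\geq1}\br{X^{2i-1}v,v}^{1/2}\,t^{-i}\in K/\cO.$$
Squaring is additive and injective on $K/\cO$, so $\varphi$ is $\cO$-linear. The index function of \cite{hes79} is
$$\chi(r)=\min\{i\geq0\mid t^i\varphi(V[t^r])=0\}.$$
In particular $\chi(0)=0$ and $\chi(r)\leq r/2$.

Let $v_0\in V$ be the vector with $\varphi=h(\,\cdot\,,v_0)$. It is fixed by $C$ and has order $l=\chi(N)$. From $\varphi(v_0)=h(v_0,v_0)=\varphi(v_0)^2$ we get $\varphi(v_0)=0$, by comparing orders of poles. In this part we define
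$$Pv=t^l\varphi(v)v_0.$$
This operator is self-adjoint, commutes with $C$, and satisfies $P^2=0$. Set $H=\ker\varphi$. Then $V/H\simeq t^{-l}\cO/\cO$ and $H^\perp=\cO v_0$. Hence $\cO P$ consists of all $z\in\End_\cO(V)$ with $zH=0$ and $zV\subset H^\perp$.

\section{Calculation}
\begin{prop}\label{prop:nil}
The algebra $\cA$ of elements of $\End_\cO(V)$ which commute with $C$ is $R+\cO P$.
\end{prop}
\begin{proof}
For $y\in H[t^r]$ set $T^r_y(v)=t^rh(v,y)y$. As $h(y,y)=0$, we have $1+T^r_y\in C$. Let $z\in\cA$. If $y\in H$ has order $r$, choose $v$ with $h(v,y)=t^{-r}$. Then
\begin{equation}\label{eq:line}
zy=zT^r_yv=T^r_yzv\in\cO y.
\end{equation}

Let $f\in H$ have the largest possible order $n$, and write $H=\cO f\oplus H_1$. By \eqref{eq:line} we may subtract an element of $R$ from $z$ so that $zf=0$. Then $T^n_fz=zT^n_f=0$. This means that $h(zV,f)=0$, that is, the adjoint $z^*$ kills $f$.

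For $y\in H_1$, the element $z$ commutes with
$$T^n_{f+y}+T^n_f+T^n_y:\quad v\mapsto t^nh(v,f)y+t^nh(v,y)f.$$
Evaluating at a vector $v$ with $h(v,f)=t^{-n}$ gives $zy=t^nh(zv,y)f$. Together with \eqref{eq:line}, this shows that $zy\in\cO f\cap H_1=0$. Thus $zH=0$.

The adjoint $z^*$ also lies in $\cA$ and kills $f$, so the same argument gives $z^*H=0$. Hence $zV\subset H^\perp$, and $z\in\cO P$.
\end{proof}

\begin{lem}\label{lem:index}
We have $t^jP\in R$ if and only if $j\geq\chi(\lambda_2)$.
\end{lem}
\begin{proof}
The image of $t^jP$ is a cyclic module. If $\lambda_1=\lambda_2$, no nonzero element of $R$ has cyclic image. So $t^jP\in R$ means $t^jP=0$, that is, $j\geq l=\chi(\lambda_2)$.

Suppose that $\lambda_1>\lambda_2$, and let $e$ have order $N$. The form $\br{t^{N-1}v,w}$ is nondegenerate on the line $V/V[t^{N-1}]$, so $h(e,e)$ has a pole of order $N$. After rescaling $e$ we have $\varphi(e)=t^{-N/2}$ and $V=\cO e\perp V'$. Then $l=N/2$ and $Pe=v_0=t^{N/2}e+v_0'$ with $v_0'\in V'$.

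Evaluating at $e$, we see that $t^jP\in R$ requires $t^jv_0'=0$ and $t^jP=t^{N/2+j}$. The first condition says that $t^j\varphi(V')=0$, and it implies $t^jPV'=0$. Given this, the second condition says that $t^{N/2+j}V'=0$. This is equivalent to $j\geq\lambda_2-N/2$, or to $t^j\varphi(t^{N-\lambda_2}e)=0$. Since $V[t^{\lambda_2}]=t^{N-\lambda_2}\cO e\oplus V'$, the two conditions together mean $j\geq\chi(\lambda_2)$.
\end{proof}

\section{Main theorem}
\begin{thm}[Main theorem for nilpotent elements]\label{thm:nil}
Let $X\in\Lie Sp(V)$ be nilpotent with Jordan type $\lambda$ and index function $\chi$, over an algebraically closed field of characteristic 2. Then the centre of $C_{Sp(V)}(X)$ is
$$Z=1+X^{\cl{\lambda_1/2}}\kk[X]+\kk[X]P.$$
It is connected, every element of it has square $1$, and
$$\dim Z=\fl{\lambda_1/2}+\chi(\lambda_2).$$
\end{thm}
\begin{proof}
By Proposition \ref{prop:nil}, $Z$ consists of the isometries of the form $z=a+cP$ with $a,c\in R$. Such a $z$ is self-adjoint and $z^2=a^2$. So it is an isometry if and only if $a^2=1$, that is, $a\in1+t^{\cl{N/2}}R$. In particular $Z$ is an affine space.

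Elements of $R\cap\cO P$ have square zero, so they lie in $t^{\cl{N/2}}R$. Therefore $\dim Z=\fl{N/2}+\dim\cO P/(R\cap\cO P)$, and Lemma \ref{lem:index} finishes the proof.
\end{proof}

\part{Further remarks}
\section{Examples}\label{sec:example}
The tables list the nontrivial unipotent classes of $Sp_6$ and $SO_8$. A subscript gives the value of $\ve$ when it is not forced by $\lambda$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|cccccccc|}
\hline
$Sp_6$ & $6$ & $4\,2$ & $4\,1^2$ & $3^2$ & $2^3$ & $2^2_1\,1^2$ & $2^2_0\,1^2$ & $2\,1^4$\\
\hline
$\dim Z$ & 3&3&2&1&2&2&1&1\\
$|Z/Z^\circ|$ & 2&2&2&2&1&1&1&1\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|ccccccccc|}
\hline
$SO_8$ & $6\,2$ & $4^2_1$ & $4^2_0$ & $4\,2\,1^2$ & $3^2\,1^2$ & $2^4_1$ & $2^4_0$ & $2^2_1\,1^4$ & $2^2_0\,1^4$\\
\hline
$\dim Z$ & 4&3&2&2&1&1&1&1&1\\
$|Z/Z^\circ|$ & 2&2&2&2&2&1&1&1&1\\
\hline
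\end{tabular}
\end{center}
Triality permutes the two classes labelled $4^2_0$ and the class $4\,2\,1^2$. Their entries agree, although $Z\subset\kk[u]$ for the former and not for the latter.

The two exceptions in $SO_6$ in Theorem \ref{thm:main}(4) are explained by $D_3=A_3$. The classes $4\,2$ and $3^2$ correspond to the Jordan types $(4)$ and $(3,1)$ in $SL_4$, where $Z$ is connected of dimension 3 and 2.

For unipotent elements of $Sp_{2n}$ with a given Jordan type, $\dim Z$ takes at most two values. This is not so for nilpotent elements. If $\lambda=(n,n)$, then $\chi(n)$ can be any integer between $0$ and $n/2$. Hence $\dim Z$ takes every value from $\fl{n/2}$ to $2\fl{n/2}$.

\section{Some questions}\label{sec:question}
The proof of Proposition \ref{prop:nil} uses an isometry $1+T^r_y$ for each $y\in H$, with $r$ equal to the order of $y$. In an orthogonal Lie algebra these maps need not preserve the quadratic form, and the argument does not apply.

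\begin{question}
What is the centre of the centralizer of a nilpotent element of an orthogonal Lie algebra, or of the dual of a classical Lie algebra, in characteristic 2?
\end{question}

In good characteristic, \cite{lt11} expresses $\dim Z$ through the weighted Dynkin diagram of $u$. In bad characteristic the answer now consists of Theorem \ref{thm:main} and the tables of \cite{sim13, sim15}.

\begin{question}
Is there a formula for $\dim Z(C_G(u))$, or a criterion for $u\in Z(C_G(u))^\circ$, which is uniform in the type and in the characteristic?
\end{question}

\end{document}
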